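\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}

\title{A Simple Route to Adversarially Robust\\ Approximate Furthest Neighbor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $c$-approximate furthest neighbor search among $n$ points in $\R^d$
when each query may depend on earlier answers. Banihashem et al.\ (2026) obtained
query time $\tO(\min(dn^{1/c^2},\,n^{2/c^2}+d))$ by making Indyk's analysis stable
under perturbations, covering the query space with a grid, and calling an adaptive
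distance estimator. We give a short, self-contained proof of their theorem that
uses none of these steps. For $c\le\sqrt2$, either a fresh random sample contains
a valid answer, or Indyk's structure finds the \emph{exact} furthest neighbor.
Neither answer depends on the stored randomness, so adaptivity does not help the
adversary. Two elementary arguments of a known kind give the second query bound
and the range $c>\sqrt2$. The proof also lowers the space and the preprocessing
time.
\end{abstract}

\section{Introduction}
A randomized data structure is usually analyzed on queries that are fixed before
its coins are tossed. Inside a larger computation this assumption often fails:
answers carry information about the coins, and later queries are computed from
those answers. The \emph{adaptive query model}~\cite{CN20} asks for correctness in
spite of this feedback.

\paragraph{Our problem.}
In the $c$-approximate furthest neighbor ($c$-AFN) problem, we preprocess a set
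$P\subset\R^d$ of $n$ points. Given a query $q$, we must report a point of $P$
whose distance from $q$ is at least $1/c$ times the largest such distance. Random
projections give query time $\tO(dn^{1/c^2})$ for oblivious
queries~\cite{I03,PSSS17}. Banihashem et al.\ matched this for adaptive queries.

\begin{theorem}[{\cite[Theorem 1.1]{BGG26}}]\label{thm:main}
Fix constants $c>1$ and $\eps>0$. Adaptive AFN queries can be answered, with high
probability, with either of the following guarantees:
\begin{enumerate}[label=(\roman*),nosep]
\item approximation $c$, query time $\tO(dn^{1/c^2})$, and space
$\tO(dn^{2/c^2}+d^2n^{1/c^2})$;
\item approximation $c(1+\eps)$, query time $\tO(n^{2/c^2}+d)$, and space
$\tO(d^2n^{2/c^2})$.
\end{enumerate}
In each case preprocessing takes $\tO(d^2n^{1+1/c})$ time.
\end{theorem}

Their proof prepares for every query in $\R^d$ at once, and most of its length
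goes into that preparation. This suggests a question.
\begin{center}
\emph{Can we instead choose answers that tell the adversary nothing about the
projections?}
\end{center}

\paragraph{Our contributions.}
We show that we can, by adding one random sample and one comparison to the
oblivious query algorithm. We derive Theorem~\ref{thm:main} from the following
sharper bounds, all with approximation $c$ and all for adaptive queries.
\begin{center}
\begin{tabular}{lllll}
\toprule
& Range & Query time & Space & Preprocessing\\
\midrule
Lemma~\ref{l:robust} & $1<c\le\sqrt2$ & $\tO(dn^{1/c^2})$ & $\tO(dn+n^{2/c^2})$ & $\tO(dn^{1+1/c^2})$\\
Lemma~\ref{l:scan} & $c>1$ & $\tO(n+d)$ & $O(dn)$ & $O(dn)$\\
Lemma~\ref{l:core} & $c>\sqrt2$ & $O(d)$ & $O(d)$ & $O(dn)$\\
\bottomrule
\end{tabular}
\end{center}
The first row is the new part. Up to logarithmic factors, it matches the oblivious
bounds of~\cite{PSSS17} in all three resources. The other two rows follow from
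known ideas, and we prove them in full. The only probabilistic estimates we quote
are the Gaussian tail bound and the inequalities of Markov and Chebyshev.

\subsection{Techniques}
\begin{enumerate}[leftmargin=*]
\item \textbf{Base Data Structure}: We use Indyk's $N\approx n^{1/c^2}$ sorted
projections. If a query has at most $N$ valid answers, the usual analysis shows
that they reveal its exact furthest neighbor. We only ever analyze one fixed
query, so the slack parameter and the perturbation lemma of~\cite{BGG26} are not
needed.

\item \textbf{Robust Data Structure}: If a query has more than $N$ valid answers,
then $\tO(n/N)$ random points include one. We can afford to check them because
$n/N\le N$ for $c\le\sqrt2$. We return the best sampled point unless the
projections prove it invalid. With high probability the result is determined by
the query and the sample alone. This replaces the grid and the $\tilde\Theta(d)$
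independent copies of~\cite{BGG26}.

\item \textbf{Efficient Querying}: For $c\le\sqrt2$, bound (ii) allows time
$\tO(n+d)$. Sampling coordinates of the query achieves this with no stored
randomness, which replaces the distance estimator of~\cite{CN20}. For $c>\sqrt2$,
a constant number of greedily chosen points answer all queries.
\end{enumerate}

\noindent\textbf{Black-box and white-box adversaries.}
In the model of Theorem~\ref{thm:main}, the adversary sees the
answers~\cite[Section 2]{BGG26}. Section~\ref{sec:algo} is a complete proof of that
theorem. Banihashem et al.\ also point out that their structure tolerates a
\emph{white-box} adversary, who sees all past random choices. Our
Lemma~\ref{l:robust} relies on hidden projections and does not give this extra
property. The short Section~\ref{sec:white} recovers it within the bounds of
Theorem~\ref{thm:main}, and is the only place where we use a grid.

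\subsection{Related Work}
\paragraph{Adaptive data structures.}
It is a familiar principle that answers independent of the stored randomness
cannot be exploited. The closest use of it is by Andoni, Haris, Kelman and
Onak~\cite{AHKO26}, who show that fair near neighbor search is robust, at a query
cost that depends on a local density ratio. The coupling in Lemma~\ref{l:robust}
is the same kind of argument. What we add is a rule for furthest neighbors that
has this independence and is cheap on every dataset.

\paragraph{Distance estimation.}
Cherapanamjeri and Nelson~\cite{CN20} estimate all $n$ distances to an adaptive
query, with small relative error, in time $\tO(n+d)$. For furthest neighbors it is
enough that the errors be small compared with the \emph{largest} distance. The
$\ell_2$-sampling estimator of Clarkson, Hazan and Woodruff~\cite{CHW12} provides
this, and Lemma~\ref{l:scan} is a direct application of it.

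\paragraph{Furthest neighbor search.}
Our base structure is that of Indyk~\cite{I03}, with the query procedure of Pagh,
Silvestri, Sivertsen and Skala~\cite{PSSS17}. Lemma~\ref{l:exact} is their
calculation with one more term. Goel, Indyk and Varadarajan~\cite{GIV01} showed
that $d+1$ points suffice for approximation $\sqrt2$, and Agarwal and
Sharathkumar~\cite{AS10} that $O(1)$ points suffice above $\sqrt2$.
Lemma~\ref{l:core} reproves the latter fact using the Frank--Wolfe iteration for
enclosing balls (see~\cite{C10}). Recently, Hajiaghayi and Monemizadeh~\cite{HM26}
obtained query time $n^{c^2(2-c^2)+o(1)}\mathrm{poly}(d)$ for $c<\sqrt2$, with all
queries correct simultaneously. They combine the variance identity that also
appears in Lemma~\ref{l:core} with centerpoints, locality-sensitive filters and a
cover of all directions. Their exponent is better near $\sqrt2$, but it exceeds
$1/c^2$ near $1$, and they allow a general polynomial in $d$.

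\section{A Simple Robust AFN Algorithm}\label{sec:algo}
\paragraph{Problem definition and model.}
Let $P\subset\R^d$ consist of $n\ge2$ distinct points. Let $p^*(q)$ be the point
of $P$ furthest from $q$, and put $r(q)=\|p^*(q)-q\|>0$. Ties in distance are
always broken by one fixed order on $P$. A point $p\in P$ is \emph{valid} for $q$
if $\|p-q\|\ge r(q)/c$.

The adversary asks an unbounded sequence of queries, choosing each after seeing
the earlier answers. Let $\delta=n^{-b}$ for an arbitrary constant $b>0$. We show
that each answer, wherever it occurs in the sequence, is valid with probability at
least $1-\delta$. Hence the first $T$ answers are all valid with probability at
least $1-T\delta$. The guarantee proved in~\cite[Section 2.3]{BGG26} likewise has
an inverse polynomial error per query.

All time and space bounds are worst case and include storing the points. Real
arithmetic and Gaussian or uniform samples have unit cost. Hidden constants may
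depend on $c$ and $b$, and $\tO$ hides powers of $\log(nd)$.
Table~\ref{tab:values} defines our parameters, with $Z\sim\mathcal N(0,1)$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Value & Role\\
\midrule
$t$ & $\sqrt{2\ln n}$ & Gaussian threshold\\
$\beta$ & $\Pr[Z\ge t/c]$ & success rate of one projection\\
$N$ & $\lceil 2/\beta\rceil$ & projections in a base structure\\
$m$ & $\lceil\log_2(n/\delta)\rceil$ & repetitions\\
\bottomrule
\end{tabular}
\caption{Parameters used in the proof.}\label{tab:values}
\end{table}

The tail bound $\Pr[Z\ge x]\le e^{-x^2/2}$ for $x\ge0$ gives $\Pr[Z\ge t]\le1/n$
and $\beta\le n^{-1/c^2}$. Integrating the Gaussian density over
$[t/c,\,t/c+1/t]$ and using $t,c\ge1$ gives
$\beta\ge e^{-3/2}n^{-1/c^2}/(t\sqrt{2\pi})$. Therefore
\begin{equation}\label{eq:N}
n^{1/c^2}\le N\le 25\,t\,n^{1/c^2}
\qquad\text{and}\qquad 2\le N\beta\le3 .
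\end{equation}

\subsection{Base Data Structure}
A \emph{base structure} draws independent vectors
$a_1,\dots,a_N\sim\mathcal N(0,I_d)$. For a query $q$, the \emph{score} of a pair
$(j,p)\in[N]\times P$ is $a_j\cdot(p-q)$. The \emph{candidates} for $q$ are the
points in the $16N$ pairs of highest score (in all pairs, if there are fewer).

For fixed $j$, the order of the scores does not depend on $q$. We therefore store,
for each $j$, a sorted list of the $\min(n,16N)$ largest values $a_j\cdot p$, with
pointers to their points. To find the candidates, we compute the $N$ offsets
$a_j\cdot q$ and merge the shifted lists with a heap, stopping after $16N$ pairs.
A base structure takes $\tO(dnN)$ time to build, $O(dN+N^2)$ space in addition to
$P$, and $\tO(dN)$ time to query.

\begin{definition}
A query is \emph{sparse} if at most $N$ points are valid for it.
\end{definition}

\begin{lemma}\label{l:exact}
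For a fixed sparse query $q$, the candidates include $p^*(q)$ with probability at
least $1/2$.
\end{lemma}
\begin{proof}
Call a pair \emph{high} if its score is at least $t\,r(q)/c$. The score of $(j,p)$
is distributed as $\|p-q\|Z$. So the pair is high with probability exactly $\beta$
if $p=p^*(q)$, at most $\beta$ if $p$ is valid, and at most $\Pr[Z\ge t]\le1/n$ if
$p$ is not valid.

The expected number of high pairs is thus at most $N(N\beta+1)\le4N$. By Markov's
inequality, there are more than $16N$ of them with probability at most $1/4$. The
probability that no pair $(j,p^*(q))$ is high is $(1-\beta)^N\le e^{-2}<1/4$.
Outside these two events, every high pair is retrieved and one of them contains
$p^*(q)$.
\end{proof}

\subsection{Robustification via Ideal Answers}
In this subsection $1<c\le\sqrt2$, so $N^2\ge n$ by~\eqref{eq:N}. We store $P$ and
$m$ independent base structures, and answer queries with
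Algorithm~\ref{alg:query}, which takes $\tO(dN)$ time.

\begin{algorithm}[ht]
\caption{Answering a query $q$}\label{alg:query}
\begin{algorithmic}[1]
\State Draw a fresh sample $R$ of $mN$ independent uniform points of $P$.
\State $s\gets$ the point of $R$ furthest from $q$.
\State $u\gets$ the candidate furthest from $q$, over all the base structures.
\State \Return $u$ if $\|u-q\|>c\,\|s-q\|$, and $s$ otherwise.
\end{algorithmic}
\end{algorithm}

The algorithm may return $s$ even when $u$ is further away. This is what makes it
agree with the \emph{ideal answer}
\[
I(q,R)=\begin{cases}
s&\text{if $s$ is valid for $q$,}\\
p^*(q)&\text{otherwise,}
\end{cases}
\]
which is always valid and does not depend on the base structures.

\begin{lemma}\label{l:ideal}
For a fixed query $q$, Algorithm~\ref{alg:query} returns $I(q,R)$ with probability
at least $1-2^{-m}$ over $R$ and the base structures.
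\end{lemma}
\begin{proof}
If $s$ is valid, then $\|u-q\|\le r(q)\le c\|s-q\|$ and the algorithm returns $s$.
If $s$ is not valid and $u=p^*(q)$, it returns $p^*(q)$. A disagreement therefore
requires both that $R$ has no valid point and that every base structure misses
$p^*(q)$. If $q$ is sparse, the second event has probability at most $2^{-m}$ by
Lemma~\ref{l:exact}. If $q$ is not sparse, the first has probability at most
$(1-N/n)^{mN}\le e^{-mN^2/n}\le2^{-m}$.
\end{proof}

\begin{lemma}\label{l:robust}
For $1<c\le\sqrt2$, adaptive $c$-AFN queries can be answered in time
$\tO(dn^{1/c^2})$, with space $\tO(dn+n^{2/c^2})$ and preprocessing time
$\tO(dn^{1+1/c^2})$.
\end{lemma}
\begin{proof}
First consider $n$ queries, with samples $R_1,\dots,R_n$, and fix the adversary's
own coins. Let $q_1,\dots,q_n$ be the queries that it would ask if it received the
ideal answers $I(q_i,R_i)$. Then $q_i$ is a function of $R_1,\dots,R_{i-1}$, so it
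is independent of $R_i$ and the base structures. By Lemma~\ref{l:ideal}, with
probability at least $1-n2^{-m}\ge1-\delta$, the algorithm maps $(q_i,R_i)$ to
$I(q_i,R_i)$ for every $i$. On this event, induction on $i$ shows that the real
interaction has exactly these queries and answers. All $n$ answers are then valid.

For a longer sequence, use new base structures for each block of $n$ queries.
Build them during the preceding block, doing a $1/n$ share of the $\tO(dnN)$ work
with each query. They affect no answer before their own block, so we may condition
on all earlier queries and answers and apply the same argument. The query time
remains $\tO(dN)$, the space is $\tO(dn+dN+N^2)$, and the preprocessing time is
$\tO(dnN)$. Now apply~\eqref{eq:N}.
\end{proof}

\subsection{Efficient Querying and Proof of the Theorem}
The two remaining structures store no randomness, so adaptivity has no effect on
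them. We will use the following union bound. If $k$ independent trials each fail
with probability at most $1/16$, then
\begin{equation}\label{eq:half}
\Pr[\text{at least $k/2$ trials fail}]\le2^k\,16^{-k/2}=2^{-k}.
\end{equation}

\begin{lemma}\label{l:scan}
For $c>1$, adaptive $c$-AFN queries can be answered in time $\tO(n+d)$, with space
and preprocessing time $O(dn)$.
\end{lemma}
\begin{proof}
Translate so that $0\in P$, and store the points and their squared norms. Given
$q$, write $r=r(q)$ and $\alpha=(1-1/c^2)/4$. Then $\|q\|\le r$, and
$\|p\|\le2r$ for all $p\in P$. We compute an estimate $Y_p$ of each $p\cdot q$,
taking $Y_p=0$ if $q=0$. Otherwise, draw a coordinate $i\in[d]$ with probability
$q(i)^2/\|q\|^2$ and put $X_p=p(i)\|q\|^2/q(i)$. Then
\[
\E X_p=p\cdot q,\qquad \E X_p^2\le\|p\|^2\|q\|^2\le4r^4 .
\]
By Chebyshev's inequality, the mean of $\lceil64/\alpha^2\rceil$ independent
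copies of $X_p$ is within $\alpha r^2$ of $p\cdot q$ with probability at least
$15/16$. Let $Y_p$ be the median of $m$ independent such means. The same $O(m)$
fresh coordinates serve all points, so this takes $O(m(n+d))$ time.

By~\eqref{eq:half}, with probability at least $1-n2^{-m}\ge1-\delta$, the value
$\|p\|^2+\|q\|^2-2Y_p$ is within $2\alpha r^2$ of $\|p-q\|^2$ for every $p$. We
return the point maximizing this value. Its squared distance from $q$ is at least
$r^2-4\alpha r^2=r^2/c^2$.
\end{proof}

\begin{lemma}[cf.~\cite{GIV01,AS10}]\label{l:core}
For $c>\sqrt2$, a deterministic $O(dn)$-time algorithm finds a set $S\subseteq P$
of size $O(1)$ that contains a valid point for every query.
\end{lemma}
\begin{proof}
Put $\lambda=c^2-1>1$. For a random point $X$ of $P$, write $\mu=\E X$ and
$\sigma^2=\E\|X-\mu\|^2$. Suppose that $r(\mu)^2\le\lambda\sigma^2$. By the
triangle and Cauchy--Schwarz inequalities, every $q$ satisfies
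\[
r(q)^2\le\bigl(\sqrt\lambda\,\sigma+\|\mu-q\|\bigr)^2
\le(\lambda+1)\bigl(\sigma^2+\|\mu-q\|^2\bigr)=c^2\,\E\|X-q\|^2 .
\]
So we may take $S$ to be the support of $X$.

To find such an $X$, pick $p_0\in P$ and start with the uniform distribution on
$\{p_0,p^*(p_0)\}$. While $r(\mu)^2>\lambda\sigma^2$, scale the distribution by
$1-\theta$ and add mass $\theta=(\lambda-1)/(2\lambda)$ at $p^*(\mu)$. The new
variance is
\[
(1-\theta)\bigl(\sigma^2+\theta\,r(\mu)^2\bigr)
>(1-\theta)(1+\theta\lambda)\,\sigma^2
=\Bigl(1+\frac{(\lambda-1)^2}{4\lambda}\Bigr)\sigma^2 .
\]
The variance starts at $r(p_0)^2/4$ and never exceeds
$\E\|X-p_0\|^2\le r(p_0)^2$. Hence there are $O(1)$ rounds. Each takes $O(dn)$
time and adds at most one point to the support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c\le\sqrt2$, then $n\le n^{2/c^2}$, so Lemma~\ref{l:robust} gives (i) and
Lemma~\ref{l:scan} gives (ii). If $c>\sqrt2$, store only the set $S$ of
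Lemma~\ref{l:core} and return its point furthest from the query. This takes $O(d)$
time and space, which gives both (i) and (ii). In every case the preprocessing
time is $\tO(dn^{1+1/c^2})$, which is within the stated bound.
\end{proof}

\section{Adaptive queries that see the projections}\label{sec:white}
The attack in~\cite[Section 3]{BGG26} computes its query from a stored projection
vector, so it needs white-box access. To withstand such access we use the covering
method of~\cite{CN20,BGG26,AHKO26}. We round the query inside the algorithm, so
the base structure still needs no perturbation analysis.

\begin{lemma}
Theorem~\ref{thm:main} also holds, without any rebuilding, when the adversary sees
all past random choices.
\end{lemma}
\begin{proof}
Lemmas~\ref{l:scan} and~\ref{l:core} already tolerate this adversary, so only (i)
with $c\le\sqrt2$ remains. Translate and scale so that $0\in P$ and $r(0)=1$. Then
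$r(q)\ge1/2$ for every $q$. Put $\eta=(1-1/c)/(8\log_2n)$ and define $c'$ by
$1/c'=1/c+4\eta$. We have $1<c'<c$ and
$n^{1/c'^2}\le n^{1/c^2+8\eta}\le2n^{1/c^2}$.

If $\|q\|\ge1/(c-1)$, then $r(q)\le\|q\|+1\le c\|q\|$, and we return $0$.
Otherwise, round each coordinate of $q$ toward zero to a multiple of
$\eta/\sqrt d$. The result $x$ satisfies $\|x-q\|\le\eta$ and lies in a fixed set
$Q$ of at most $M=\bigl(1+2\sqrt d/(\eta(c-1))\bigr)^d$ points. Any $c'$-AFN $p$
of $x$ is a $c$-AFN of $q$, because
\[
\|p-q\|\ge r(x)/c'-\eta\ge r(q)/c'-2\eta\ge r(q)/c .
\]

From now on use $c'$ in place of $c$, including in the definitions of $N$, valid
and sparse. Build $k=\lceil\log_2M\rceil+m=\tO(d)$ groups of four base structures,
all independent. By Lemma~\ref{l:exact}, a group misses $p^*(x)$ for a fixed sparse
$x$ with probability at most $1/16$. By~\eqref{eq:half}, except with probability
$M2^{-k}\le2^{-m}$, every sparse $x\in Q$ has $p^*(x)$ among the candidates of more
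than half of the groups. Fix groups with this property.

To answer $x$, run Algorithm~\ref{alg:query} on $m$ groups chosen afresh, uniformly
and independently. If $x$ is sparse, they all miss $p^*(x)$ with probability at
most $2^{-m}$. If it is not, $R$ has no valid point with probability at most
$2^{-m}$. Both bounds use only coins tossed after the query is chosen. As in
Lemma~\ref{l:ideal}, the answer is valid unless both misses occur, so the total
error probability is at most $2\cdot2^{-m}\le\delta$.

The query time is $\tO(dN)$, the space is $\tO(dn+d^2N+dN^2)$, and the
preprocessing time is $\tO(d^2nN)$. Since $N=\tO(n^{1/c^2})$ by~\eqref{eq:N} and
$n\le n^{2/c^2}$, these are within the bounds of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AS10}
P.~K. Agarwal and R.~Sharathkumar.
Streaming algorithms for extent problems in high dimensions.
In \emph{SODA}, 2010.

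\bibitem{AHKO26}
A.~Andoni, T.~Haris, E.~Kelman, and K.~Onak.
Efficient algorithms for adversarially robust approximate nearest neighbor search.
arXiv:2601.00272, 2026.

\bibitem{BGG26}
K.~Banihashem, J.~Giliberti, P.~Gokhale, S.~Goudarzi, M.~Hajiaghayi, Y.~Liu,
M.~Monemizadeh, and S.~Silwal.
Adversarially robust approximate furthest neighbor.
arXiv:2605.16618, 2026.

\bibitem{CN20}
Y.~Cherapanamjeri and J.~Nelson.
On adaptive distance estimation.
In \emph{NeurIPS}, 2020.

\bibitem{C10}
K.~L. Clarkson.
Coresets, sparse greedy approximation, and the Frank--Wolfe algorithm.
\emph{ACM Transactions on Algorithms}, 6(4), 2010.

\bibitem{CHW12}
K.~L. Clarkson, E.~Hazan, and D.~P. Woodruff.
Sublinear optimization for machine learning.
\emph{Journal of the ACM}, 59(5), 2012. arXiv:1010.4408.

\bibitem{GIV01}
A.~Goel, P.~Indyk, and K.~Varadarajan.
Reductions among high dimensional proximity problems.
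In \emph{SODA}, 2001.

\bibitem{HM26}
M.~Hajiaghayi and M.~Monemizadeh.
Finding the farthest in high dimensions: Dynamic diameter and farthest-neighbor
search.
arXiv:2611.17050, 2026.

\bibitem{I03}
P.~Indyk.
Better algorithms for high-dimensional proximity problems via asymmetric
embeddings.
In \emph{SODA}, 2003.

\bibitem{PSSS17}
R.~Pagh, F.~Silvestri, J.~Sivertsen, and M.~Skala.
Approximate furthest neighbor with application to annulus query.
\emph{Information Systems}, 64, 2017. arXiv:1611.07303.

\end{thebibliography}
\end{document}
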